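# A tube-domain proof of the Fourier expansion of quaternionic modular forms on U(2,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilado, McGlade and Yan proved multiplicity one, with an explicit formula, for the generalized Whittaker functions of quaternionic modular forms on $\mathrm U(2,n)$. We give a short proof. An automorphy factor turns the Schmid equations into constant-coefficient equations on a tube domain. The theorem then reduces to finding the radial solutions of $\Delta\varphi=\varphi$ in the plane. We also determine the constant term, and shorten and extend their construction of cusp forms with algebraic Fourier coefficients.

## 1. Introduction

**Previous results.** Wallach [Wa] computed the multiplicities of generic characters for quaternionic discrete series. Explicit Whittaker functions were studied by Koseki–Oda [KO] for $\mathrm{SU}(2,1)$ and by Yamashita [Y] for $\mathrm{SU}(2,2)$. Pollack [P] treated the orthogonal and exceptional groups. Hilado, McGlade and Yan [HMY, Theorem 1.1] adapted his method to $\mathrm U(2,n)$. Theirs is the only proof I know for general $n$, and it is the one relied on by Kim–Shan [KS].

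That proof writes the Schmid operators in Iwasawa coordinates and obtains four families of variable-coefficient equations. Two families are solved by a Bessel equation for each component. The constants of integration are functions on the Levi subgroup, which must be matched and proved constant. The candidate solution must also be checked against the other two families.

**What is new.**

1. Proposition 2 shows that, for functions invariant under the centre of the Heisenberg group, the whole Schmid system has constant coefficients in suitable coordinates. The lower-order terms cancel because mixed partial derivatives commute.
2. The main theorem of [HMY] then follows from one scalar equation, with no matching of constants and no remaining equations to verify. The complete proof is §§3–4. It works for all $n,\ell\ge1$, and uses only $G=PK$, Witt's theorem and textbook facts about Bessel functions.
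3. The same equations give the form of the constant term, which is stated as an expectation in [KS, §3.1].
4. Section 5, which the main proof does not need, treats the theta lifting and algebraicity theorems of the introduction of [HMY]. It avoids Poincaré series and Wallach's cuspidality criterion, and removes the hypothesis $\ell>n+1$.

The constant-coefficient system is the $2\ell$-Cauchy–Fueter system, and our automorphy factor comes from its projective invariance; see [Wg]. A flat model is also suggested by the hyperkähler/quaternionic Kähler correspondence [H, APP]. No result from these papers is used. The use of the singularity of the $K$-Bessel function to exclude negative vectors follows [P] and [HMY].

## 2. Statement of the theorem

Let $V=\mathbb Cb_1\oplus V_0\oplus\mathbb Cb_2$ be a hermitian space of signature $(2,n)$, with form linear in the first variable. Here $b_1,b_2$ are isotropic, $\langle b_1,b_2\rangle=1$, and $V_0$ is their orthogonal complement. Fix $u_2\in V_0$ with $\langle u_2,u_2\rangle=1$, and put
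$$u_1=\frac{b_1+b_2}{\sqrt2},\qquad u_-=\frac{b_1-b_2}{\sqrt2},\qquad V^+=\mathbb Cu_1\oplus\mathbb Cu_2,\qquad V^-=(V^+)^\perp .$$

Let $G=\mathrm U(V)$ act on the left, and let $K=\mathrm U(V^+)\times \mathrm U(V^-)$. The stabilizer of $\mathbb Cb_1$ is $P=NM$, and $G=PK$. The group $M$ consists of the elements $m(h,z)=\operatorname{diag}(z,h,\bar z^{-1})$ with $h\in\mathrm U(V_0)$ and $z\in\mathbb C^\times$. The centre $Z$ of $N$ consists of the maps $\lambda\mapsto\lambda+it\langle\lambda,b_1\rangle b_1$, $t\in\mathbb R$. The quotient $N/Z\cong V_0$ is represented by
$$\nu(x):\quad b_1\mapsto b_1,\qquad \lambda\mapsto\lambda-\langle\lambda,x\rangle b_1\ \ (\lambda\in V_0),\qquad b_2\mapsto b_2+x-\tfrac12\langle x,x\rangle b_1 .$$
For $T\in V_0$, let $\chi_T$ be the character of $N/Z$ with $\chi_T(\nu(x))=e^{2\pi i\operatorname{Im}\langle T,x\rangle}$. (In [HMY], $G$ acts on the right. Their $\lambda\cdot g$ is our $g^{-1}\lambda$, and their $\exp(x)$ is our $\nu(-x)$.)

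Let $\mathbb V$ be the space of homogeneous polynomials of degree $2\ell$ in $u_1,u_2$. The group $K$ acts on it through $\mathrm U(V^+)$ by $\rho=\operatorname{Sym}^{2\ell}\otimes\det^{-\ell}$. A subscript $v$ denotes the component along
$$e_v=\frac{u_1^{\ell-v}u_2^{\ell+v}}{(\ell-v)!\,(\ell+v)!},\qquad -\ell\le v\le\ell .$$

On $\mathbb V$-valued functions of $s=(s_1,s_2)\in\mathbb C^2$, define
$$D^+=\partial_{u_1}\partial_{\bar s_1}+\partial_{u_2}\partial_{\bar s_2},\qquad D^-=\partial_{u_1}\partial_{s_2}-\partial_{u_2}\partial_{s_1}.$$
For $w\in V^-$, let $X_w(s)$ be the element of $\operatorname{Lie}G$ that sends $u_j$ to $s_jw$ and maps $V^-$ into $V^+$. A smooth $F:G\to\mathbb V$ is *$K$-equivariant* if $F(gk)=\rho(k)^{-1}F(g)$. It is *quaternionic* if moreover
$$D^\pm F\big(g\exp X_w(s)\big)\big|_{s=0}=0\qquad(g\in G,\ w\in V^-).\tag{1}$$

These are the Schmid equations of [HMY, §3.1]. Indeed, their $[u_j\otimes\bar w]^+$ and $[u_j\otimes\bar w]^-$ act as $\partial_{\bar s_j}$ and $\partial_{s_j}$, up to a common sign. Their contractions with $\bar u_1,\bar u_2,u_1,u_2$ are $\partial_{u_1},\partial_{u_2},-\partial_{u_2},\partial_{u_1}$. The contractions are $K$-equivariant, so (1) holds at $gk$ if it holds at $g$. It suffices to test (1) for $w$ in a basis of $V^-$.

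Let $\mathcal W(T)$ be the space of quaternionic $F$ of moderate growth with $F(\nu g)=\chi_T(\nu)F(g)$ for $\nu\in N$. Such an $F$ is determined by its restriction to $M$. Put
$$C=\{y\in V_0:\langle y,y\rangle>0\},\qquad \beta(y)=2\pi\langle y,T\rangle,\qquad \mathcal K_v(\beta)=\Big(\frac{|\beta|}{\beta}\Big)^vK_v(|\beta|),$$
where $K_v$ is the standard modified Bessel function.

**Theorem 1.** *Let $n,\ell\ge1$. For $m=m(h,z)$, put $y=\sqrt2\,\bar z\,hu_2\in C$.*

*(a) If $\langle T,T\rangle<0$, then $\mathcal W(T)=0$.*

*(b) If $T\neq0$ and $\langle T,T\rangle\ge0$, then $\mathcal W(T)$ is one-dimensional. It is spanned by a function $W_T$ with*
$$W_T(m)=|z|^{2\ell+2}\sum_{v=-\ell}^{\ell}\mathcal K_v(\beta(y))\,e_v .$$

*(c) The left $N$-invariant quaternionic functions are exactly those given on $M$ by*
$$|z|^{2\ell+2}\big(\varphi_{-\ell}(y)e_{-\ell}+c\,e_0+\varphi_\ell(y)e_\ell\big),$$
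*where $c\in\mathbb C$, and $\varphi_\ell$ and $\overline{\varphi_{-\ell}}$ are holomorphic on $C$ and homogeneous of degree $-\ell$.*

Since $\beta(y)=\frac{4\pi}{\sqrt2}\langle u_2,zh^{-1}T\rangle$, parts (a) and (b) are [HMY, Theorem 1.1].

## 3. The tube domain

The group $P/Z$ acts on $V_0\times C$ by
$$\nu(x_0)m(h,z)\cdot(x,y)=(x_0+\bar zhx,\ \bar zhy).$$
The action is transitive by Witt's theorem. Take $o=(0,\sqrt2u_2)$ as base point.

**Proposition 2.** *The formula $F(p)=|z|^{2\ell+2}\Phi(p\cdot o)$, for $p\in Nm(h,z)$, gives a bijection between smooth $K$-equivariant functions $F$ on $Z\backslash G$ and smooth functions $\Phi:V_0\times C\to\mathbb V$ satisfying*
$$\Phi_v(x,\zeta y)=\zeta^{-v}\Phi_v(x,y)\qquad(|\zeta|=1).\tag{2}$$
*The function $F$ is quaternionic if and only if, in linear coordinates on $V_0$,*
$$\frac{\partial\Phi_v}{\partial y^j}=\frac{\partial\Phi_{v+1}}{\partial x^j},\qquad \frac{\partial\Phi_{v+1}}{\partial\bar y^j}=-\frac{\partial\Phi_v}{\partial\bar x^j}\qquad(-\ell\le v<\ell,\ \ 1\le j\le n).\tag{3}$$

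*Proof.* The group $P\cap K$ consists of the $m(h,z)$ with $hu_2=\zeta zu_2$ and $|z|=|\zeta|=1$. Such an element sends $o$ to $(0,\sqrt2\zeta u_2)$ and multiplies $e_v$ by $\zeta^v$. Those with $\zeta=1$ form the stabilizer of $o$ in $P/Z$. Since $G=PK$, this gives the bijection.

*The automorphy factor.* For $g\in G$, define $y_j\in V_0$, $c_j\in\mathbb C$ and $q$ by
$$\sqrt2\,gu_j\equiv y_j+c_jb_2\pmod{\mathbb Cb_1},\qquad q=\begin{pmatrix}c_1&c_2\\-\bar c_2&\bar c_1\end{pmatrix}.$$
The matrix $q$ is invertible, because $b_1^\perp$ contains no positive plane. Let $J$ be the representation $\det\otimes\operatorname{Sym}^{2\ell}$ of $\mathrm{GL}_2(\mathbb C)$ on $\mathbb V$. We claim that
$$F(g)=J(q^{-1})\,\Phi\big((y_1,y_2)q^{-1}\big).\tag{4}$$
For $g\in Z\nu(x)m(h,z)$ we have $q^{-1}=\operatorname{diag}(\bar z,z)$. The right side then has components $|z|^{2\ell+2}(z/\bar z)^v\Phi_v(x,\sqrt2zhu_2)$, so (4) holds by (2). Right multiplication by $(k,k')\in\mathrm{SU}(V^+)\times\mathrm U(V^-)$ replaces $q$ by $qk$ and $(y_1,y_2)$ by $(y_1,y_2)k$. It therefore multiplies both sides by $\rho(k)^{-1}$. As $P$ contains the scalars, this proves (4) on all of $G$.

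*The equations.* Left translation by $P$ preserves (1). The action of $P$ on the tube preserves (3), since it applies the same complex linear map to $x$ and $y$. So it suffices to compare (1) at $g=1$ with (3) at $o$.

For $w\in V_0$, put $\Phi^w(s)=\Phi\big(o+\sqrt2(s_1w,s_2w)\big)$. Since $\partial_{u_1}e_v=\partial_{u_2}e_{v+1}$, system (3) at $o$ says that $D^\pm\Phi^w(0)=0$ for all $w\in V_0$. We now evaluate (4) at $g=\exp X_w(s)$ to first order in $s$, so that $gu_j=u_j+s_jw$.

If $w\in V_0\cap V^-$, then $q=1$ and $F(g)=\Phi^w(s)$. The two pairs of equations for $w$ coincide.

If $w=u_-$, then $\sqrt2w\equiv-b_2$. Hence $(y_1,y_2)=o$ and $q^{-1}=1+\sigma$, where $\sigma=\left(\begin{smallmatrix}s_1&s_2\\-\bar s_2&\bar s_1\end{smallmatrix}\right)$. The derivative of $J$ is
$$dJ(\sigma)A=(\operatorname{tr}\sigma)A+\sum_{i,j}\sigma_{ij}u_i\partial_{u_j}A=\sum_{i,j}\sigma_{ij}\partial_{u_j}(u_iA).$$
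With $A=\Phi(o)$, this gives
$$F(g)=\Phi^{u_2}(-\bar s_2,\bar s_1)+(s_1\partial_{u_1}+s_2\partial_{u_2})(u_1A)+(\bar s_1\partial_{u_2}-\bar s_2\partial_{u_1})(u_2A).$$
Both $D^+$ and $D^-$ kill the last two terms, because $\partial_{u_1}\partial_{u_2}=\partial_{u_2}\partial_{u_1}$. On the first term, $D^+$ gives $D^-\Phi^{u_2}(0)$ and $D^-$ gives $-D^+\Phi^{u_2}(0)$. So (1) in the direction $u_-$ is (3) in the direction $u_2$.

This completes the proof, since $V^-=(V_0\cap V^-)\oplus\mathbb Cu_-$ and $V_0=(V_0\cap V^-)\oplus\mathbb Cu_2$. ∎

## 4. Proof of Theorem 1

Equivariance under $\chi_T$ means that $\Phi(x,y)=e^{(\overline{\beta(x)}-\beta(x))/2}\varphi(y)$ for some $\varphi:C\to\mathbb V$. Condition (2) becomes $\varphi_v(\zeta y)=\zeta^{-v}\varphi_v(y)$, and (3) becomes
$$\partial\varphi_v=-\tfrac12\varphi_{v+1}\,d\beta,\qquad \bar\partial\varphi_{v+1}=-\tfrac12\varphi_v\,d\bar\beta\qquad(-\ell\le v<\ell).\tag{5}$$

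Suppose first that $T\ne0$. The linear form $\beta$ has a zero on $C$ exactly when $T^\perp\subset V_0$ contains a positive vector. In signature $(1,n-1)$, this happens exactly when $\langle T,T\rangle<0$.

**Uniqueness and vanishing.** Let $\varphi$ come from an element of $\mathcal W(T)$. Since $d\beta\neq0$, system (5) shows that $\varphi_0$ determines every other component.

Take $\beta$ as one of the linear coordinates. By (5),
$$d\varphi_0=-\tfrac12(\varphi_1\,d\beta+\varphi_{-1}\,d\bar\beta),\qquad 4\partial_{\bar\beta}\partial_\beta\varphi_0=\varphi_0 .$$
The first equation says that $\varphi_0$ is locally a function of $\beta$ alone. Since $\varphi_0(\zeta y)=\varphi_0(y)$, it is locally a function of $r=|\beta|$ on $C'=C\smallsetminus\{\beta=0\}$. The second equation is then $\varphi_0''+\varphi_0'/r=\varphi_0$. Hence
$$\varphi_0=aK_0(|\beta|)+a'I_0(|\beta|),$$
with $a,a'$ locally constant on $C'$. They are constant, because removing a complex hyperplane from the connected open set $C$ leaves it connected.

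The function $I_0$ grows exponentially and $K_0$ decays. Moderate growth as $z\to+\infty$ therefore gives $a'=0$, so $\dim\mathcal W(T)\le1$. If $\langle T,T\rangle<0$, then $K_0(|\beta|)$ is unbounded near a point of $C$, so $a=0$ too. This proves (a).

**Existence.** Let $\langle T,T\rangle\ge0$, so that $\beta\neq0$ on $C$. For $\beta=re^{i\vartheta}$ we have $2\partial_\beta=e^{-i\vartheta}(\partial_r-\frac ir\partial_\vartheta)$. The recurrences $K_v'\mp\frac vrK_v=-K_{v\pm1}$ therefore read
$$2\partial_\beta\mathcal K_v=-\mathcal K_{v+1},\qquad 2\partial_{\bar\beta}\mathcal K_v=-\mathcal K_{v-1}.\tag{6}$$
This is (5) for $\varphi_v=\mathcal K_v(\beta)$, and (2) is clear. So $W_T$ is smooth and quaternionic.

For the growth condition, use the norm $\|\lambda\|^2=\langle\lambda^+,\lambda^+\rangle-\langle\lambda^-,\lambda^-\rangle$ on $V=V^+\oplus V^-$ and its operator norm. If $g\in Nm(h,z)K$, then $|z|^{\pm1}$ and $\|h\|$ are at most $\|g\|$, since $P$ is block triangular. The vector $T'=h^{-1}T$ has $\langle T',T'\rangle\ge0$, so $\|T'\|\le\sqrt2\,|\langle u_2,T'\rangle|$. Therefore
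$$|\beta|\ge2\pi|z|\,\|T'\|\ge2\pi\|T\|\,\|g\|^{-2}.$$
For $|v|\le\ell$, the function $r^\ell K_v(r)$ is bounded on $(0,\infty)$. Hence $W_T(g)=O(\|g\|^{4\ell+2})$. This proves (b).

**The constant term.** For $T=0$, system (5) says that $\varphi_v$ is antiholomorphic for $v<\ell$ and holomorphic for $v>-\ell$. So $\varphi_v$ is constant for $|v|<\ell$. Condition (2) says that these constants vanish for $v\neq0$, and that $\varphi_\ell$ and $\overline{\varphi_{-\ell}}$ are homogeneous of degree $-\ell$. This proves (c). ∎

## 5. Cusp forms with algebraic coefficients

### 5.1. The theta lift

Let $E\subset\mathbb C$ be an imaginary quadratic field with ring of integers $\mathcal O$. Let $\mathbf V=Eb_1\oplus\mathbf V_0\oplus Eb_2$ be an $E$-form of $V$. Write $\mathcal S(\mathbf V)$ for the functions on $\mathbf V$ that are supported on a lattice and periodic under a sublattice. Put $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $\mathbf e(t)=e^{2\pi it}$, and let $\tau=\xi+i\eta$ range over the upper half plane $\mathcal H$.

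For a vector with $V^+$-component $\alpha=p_1u_1+p_2u_2$, put $\alpha'=\bar p_2u_1-\bar p_1u_2$. The polynomials $\alpha^i\alpha'^j$ are harmonic in $p=(p_1,p_2)$. The $K$-equivariant polynomial $Q=\alpha^\ell\alpha'^\ell$ is the one used in [HMY, §5.2]. For $\phi\in\mathcal S(\mathbf V)$ and a polynomial $R$ on $V$, set
$$\theta_R(\tau,g;\phi)=\sum_{\lambda\in\mathbf V}\phi(\lambda)H_R(g^{-1}\lambda),\qquad H_R(\lambda)=R(\lambda)\,\mathbf e(-\tau\langle\lambda,\lambda\rangle)\,e^{-4\pi\eta|p|^2}.$$

We use three standard facts.

**(A) Theta transformation law** ([We]; [Bo, Theorem 4.1]). The Weil representation gives a right action $\phi\mapsto\phi|\gamma$ of $\Gamma$. It preserves $\mathbb Q(\mu_\infty)$-valued functions, and each $\phi$ is fixed by a congruence subgroup. If $R$ is harmonic and homogeneous of degree $d^\pm$ on each of $V^\pm$, then
$$\theta_R(\gamma\tau,g;\phi)=\overline{j(\gamma,\tau)}^{\,2+d^+}j(\gamma,\tau)^{\,n+d^-}\,\theta_R(\tau,g;\phi|\gamma).$$

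**(B) The mixed model** ([R]; compare [Bo, §5]). Write $\lambda=ab_1+\lambda_0+cb_2$. Poisson summation in $a$ gives $\theta_Q=\sum_{\delta\in E^2}\theta^\delta$, where
$$\theta^{(c,d)}=\sum_{\lambda_0\in\mathbf V_0}\hat\phi(c,d;\lambda_0)\int_{\mathbb C}H_Q(g^{-1}\lambda)\,\mathbf e(-\operatorname{tr}a\bar d)\,da,$$
$$\hat\phi(c,d;\lambda_0)=\frac1{\operatorname{vol}(\mathbb C/\Lambda)}\sum_{a\in E/\Lambda}\phi(\lambda)\,\mathbf e(\operatorname{tr}a\bar d).$$
Here $da$ is Lebesgue measure and $\Lambda\subset E$ is a sufficiently small lattice. The bijection $\phi\mapsto\hat\phi$ and its inverse preserve $\mathbb Q(\mu_\infty)$-valued functions. In this model $\Gamma$ acts linearly on $\delta$:
$$\widehat{\phi|\gamma}(\delta\gamma;\cdot)=\hat\phi(\delta;\cdot)|\gamma,\qquad \theta^\delta(\gamma\tau,g;\phi)=\overline{j(\gamma,\tau)}^{\,2\ell+2}j(\gamma,\tau)^n\,\theta^{\delta\gamma}(\tau,g;\phi|\gamma).$$
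The right side of the first identity uses the Weil representation of $\mathbf V_0$.

**(C) The $q$-expansion principle** [DR, VII.3]. The space $S_\kappa(\Gamma(B))$ has a basis all of whose $\Gamma$-translates have Fourier coefficients in $\mathbb Q(\mu_\infty)$.

Let $f=\sum_{t>0}b_f(t)\mathbf e(t\tau)$ be a cusp form of weight $\kappa=2\ell+2-n\ge1$ for a congruence subgroup. Choose $B$ so that $\Gamma(B)$ fixes $f$ and $\phi$, and define
$$\Theta(g)=\frac1{[\Gamma:\pm\Gamma(B)]}\int_{\Gamma(B)\backslash\mathcal H}f(\tau)\,\theta_Q(\tau,g;\phi)\,\eta^{2\ell}\,d\xi\,d\eta .$$
This is the lift of [HMY] in the classical formulation of their introduction. Their condition on the central character serves to make the integrand on $\mathrm U(1,1)$ descend to $\mathcal H$.

The theta series, their derivatives and $\sum_\delta|\theta^\delta|$ have moderate growth, while $f$ decays exponentially at the cusps. So we may differentiate under the integral and unfold it. The function $\Theta$ is smooth, $K$-equivariant and of moderate growth. Left translation by $g_0\in\mathrm U(\mathbf V)$ replaces $\phi$ by $\phi\circ g_0$, so $\Theta$ is invariant under a congruence subgroup. Write $\operatorname{Av}_\gamma$ for the average over $\Gamma(B)\backslash\Gamma$.

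**Theorem 3.** *(a) $\Theta$ is a quaternionic cusp form. Its constant term along $Z$ is $\Theta_Z=\sum a(T)W_T$, summed over $T\in i\mathbf V_0$ with $\langle T,T\rangle>0$, where $a(T)$ is the finite sum*
$$a(T)=\frac{(2\ell)!}{2^\ell}\sum_{\substack{d\in E^\times,\ \lambda_0\in\mathbf V_0\\ 2i\bar d\lambda_0=T}}|d|^{2\ell}\operatorname{Av}_\gamma\Big[\widehat{\phi|\gamma}(0,d;\lambda_0)\;b_{f|\gamma}(\langle\lambda_0,\lambda_0\rangle)\Big].\tag{7}$$

*(b) If $\phi$ takes values in $\mathbb Q(\mu_\infty)$, each $a(T)$ is a finite $\mathbb Q(\mu_\infty)$-linear combination of the $b_f(t)$. In particular, if the $b_f(t)$ lie in a field $L$, then $a(T)\in L(\mu_\infty)$.*

*(c) There is such a $\phi$ with $\Theta_Z\ne0$ if and only if $b_{f|\gamma}(t)\neq0$ for some $\gamma\in\Gamma$ and some $t$ represented by $\mathbf V_0$. For $n\ge2$ this holds for every $f\ne0$.*

For $n=1$, one can always choose $\mathbf V_0$ to satisfy (c) for a given $f\ne0$. For a fixed $\mathbf V_0$ the condition is needed, although [HMY] do not state it. It fails for the theta series of a positive hermitian line not isometric to $\mathbf V_0$.

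### 5.2. Proof of Theorem 3

**The lift is quaternionic.** We use Stokes' theorem, in the manner of Kudla–Millson [KM]. Replacing $\lambda$ by $\exp(-X_w(s))\lambda$ changes $p_j$ to $p_j+\bar s_j\langle\lambda,w\rangle$, to first order. On functions of $p$, therefore,
$$D^+=\langle\lambda,w\rangle(\partial_{u_1}\partial_{p_1}+\partial_{u_2}\partial_{p_2}),\qquad D^-=\langle w,\lambda\rangle(\partial_{u_1}\partial_{\bar p_2}-\partial_{u_2}\partial_{\bar p_1}).$$
Put $R^+=\ell\langle\lambda,w\rangle\alpha^{\ell-1}\alpha'^\ell$ and $R^-=\ell\langle w,\lambda\rangle\alpha^\ell\alpha'^{\ell-1}$. The operator $\sum_j\partial_{u_j}\circ u_j$ equals $2\ell+1$ in degree $2\ell-1$, so the product rule gives
$$D^\pm\big(\eta^{2\ell}Qe^{-4\pi\eta|p|^2}\big)=R^\pm\eta^{2\ell}\big(2\ell+1-4\pi\eta|p|^2\big)e^{-4\pi\eta|p|^2}=\partial_\eta\big(\eta^{2\ell+1}R^\pm e^{-4\pi\eta|p|^2}\big).$$
Since $f(\tau)\mathbf e(-\tau\langle\lambda,\lambda\rangle)$ is holomorphic,
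$$D^\pm\big(f\,\theta_Q\,\eta^{2\ell}\big)\,d\xi\wedge d\eta=-d\big(f\,\theta_{R^\pm}\,\eta^{2\ell+1}d\tau\big).$$
By (A) with $(d^+,d^-)=(2\ell-1,1)$, the one-form on the right is $\Gamma(B)$-invariant. It decays at the cusps, so the integral of its differential vanishes. This is (1) for $\Theta$.

**Unfolding.** Put $I^\delta=\eta^{2\ell+2}\operatorname{Av}_\gamma\big[(f|\gamma)(\tau)\,\theta^\delta(\tau,g;\phi|\gamma)\big]$. Then $\Theta=\int_{\Gamma\backslash\mathcal H}\sum_\delta I^\delta\,\eta^{-2}d\xi\,d\eta$, and $I^\delta(\gamma\tau)=I^{\delta\gamma}(\tau)$ by (B).

The group $Z$ translates $a$ by $i\mathbb Rc$. It therefore acts on $I^{(c,d)}$ by a character, which is trivial exactly when $c\bar d\in\mathbb Q$. The nonzero pairs with this property are the $\Gamma$-translates of the pairs $(0,d)$, $d\in E^\times$. Hence
$$\Theta_Z=\int_{\Gamma\backslash\mathcal H}I^{(0,0)}\frac{d\xi\,d\eta}{\eta^2}+\sum_{d\in E^\times}\int_0^\infty\!\!\int_0^1I^{(0,d)}\frac{d\xi\,d\eta}{\eta^2}.\tag{8}$$

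Let $g=\nu(x)m(h,z)$. The vector $g^{-1}(ab_1+\lambda_0)$ has $p_1=(a+\langle\lambda_0,x\rangle)/(\sqrt2z)$ and $p_2=\langle\lambda_0,hu_2\rangle$. Changing variable from $a$ to $p_1$ gives
$$\theta^{(0,d)}=2|z|^2\sum_{\lambda_0}\hat\phi(0,d;\lambda_0)\,\mathbf e(-\tau\langle\lambda_0,\lambda_0\rangle)\,\chi_T(\nu(x))\int_{\mathbb C}Q\,e^{-4\pi\eta|p|^2+\bar\mu\bar p_1-\mu p_1}\,dp_1,\tag{9}$$
where $T=2i\bar d\lambda_0$ and $\mu=2\sqrt2\,\pi iz\bar d$.

For $d\ne0$, the $\xi$-integral in (8) extracts $b_{f|\gamma}(\langle\lambda_0,\lambda_0\rangle)$. So only characters with $\langle T,T\rangle>0$ occur in the second term of (8). The first term is $N$-invariant, so it is the constant term $\Theta_N$, and it is quaternionic. By (9) it is proportional to $z^2$ for $z>0$. Theorem 1(c) allows only the powers $z^{2\ell+2}$ and $z^{\ell+2}$. Hence $\Theta_N=0$.

**The coefficients.** Fix $T$ with $\langle T,T\rangle>0$. Only finitely many pairs $(d,\lambda_0)$ contribute to $\chi_T$, since both lie in fixed lattices and $|d|\,\|\lambda_0\|$ is fixed. For each pair, $2\bar\mu\bar p_2$ equals $\beta=\beta(y)$, and
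$$2\int_0^\infty\!\!\int_{\mathbb C}e^{-4\pi\eta|p|^2+\bar\mu\bar p_1-\mu p_1}\,dp_1\,d\eta=\int_0^\infty e^{-4\pi\eta|p_2|^2-|\mu|^2/(4\pi\eta)}\frac{d\eta}{2\eta}=\mathcal K_0(\beta).$$
To insert the factor $\eta^{2\ell}Q$, use
$$(4\pi\eta)^{2\ell}Q\,e^{-4\pi\eta|p|^2}=(u_1\partial_{\bar p_1}+u_2\partial_{\bar p_2})^\ell(u_1\partial_{p_2}-u_2\partial_{p_1})^\ell\, e^{-4\pi\eta|p|^2}.$$
Integration by parts replaces $\partial_{p_1},\partial_{\bar p_1}$ by $\mu,-\bar\mu$. By (6), $\partial_{\bar p_2}$ and $\partial_{p_2}$ act as $-\bar\mu S$ and $-\mu S^{-1}$, where $S\mathcal K_v=\mathcal K_{v+1}$. Including the factor $2|z|^2$ from (9), the integral is
$$|z|^2\Big(\frac{|\mu|}{4\pi}\Big)^{2\ell}S^{-\ell}(u_1+u_2S)^{2\ell}\mathcal K_0=\frac{(2\ell)!}{2^\ell}\,|d|^{2\ell}\,W_T(m(h,z)).$$
This proves (7).

**Cuspidality.** Rational left translation only changes $\phi$. By Witt's theorem, it therefore suffices to treat $P$ and the stabilizer of a plane $Eb_1+Eb$ with $b\in\mathbf V_0$ isotropic. We already know that $\Theta_N=0$. The unipotent radical of the second group contains $Z$ and all $\nu(x)$ with $x\perp b$. If $\langle T,T\rangle>0$, then $T\notin\mathbb Cb$, so $\chi_T$ is nontrivial on this subgroup. The second constant term thus vanishes too. This proves (a).

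**Algebraicity.** By (7) and (A)–(C), the functional $f\mapsto a(T)$ on $S_\kappa(\Gamma(B))$ is defined over $\mathbb Q(\mu_\infty)$. So are the functionals $f\mapsto b_f(t)$, and they span the dual space. This proves (b).

**Nonvanishing.** The condition in (c) is necessary by (7). For the converse, note that $(f,\phi)$ and $(f|\gamma,\phi|\gamma)$ have the same lift. So we may assume that $b_f(t)\ne0$, where $t=\langle\lambda_1,\lambda_1\rangle$ and $\lambda_1\in\mathbf V_0$.

Let $\phi_0$ be the indicator function of a lattice in $\mathbf V_0$ containing $\lambda_1$. For a sufficiently divisible $B$, take
$$\hat\phi=\mathbf 1_{(0,1)+B\mathcal O^2}\otimes\phi_0,\qquad T=2i\lambda_1.$$
By (B), a nonzero term of (7) requires
$$(0,d)\equiv(0,1)\gamma\pmod{B\mathcal O^2},\qquad(\phi_0|\gamma)(\lambda_1/\bar d)\neq0 .$$
The first condition says that $d\in\mathcal O$ is congruent modulo $B$ to an integer prime to $B$. The second confines $d\in\mathcal O$ to a finite set independent of $B$. For sufficiently divisible $B$, this leaves only $d=\pm1$ and $\gamma\equiv\pm\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$. For these terms,
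$$(\phi_0|\gamma)(\pm\lambda_1)=(\pm1)^n\mathbf e(-rt),\qquad b_{f|\gamma}(t)=(\pm1)^\kappa\mathbf e(rt)\,b_f(t).$$
Since $\kappa\equiv n\pmod 2$, each product equals $b_f(t)$. Hence $a(T)\ne0$.

Finally, for $n\ge2$, the space $\mathbf V_0$ is an indefinite rational quadratic space of dimension at least four. By Hasse–Minkowski it represents every positive rational number. This proves (c). ∎
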